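\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
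\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{The perfectoid pure locus need not be open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For each prime $p$, we construct a domain of finite type over $\mathbf{Z}_p$
  whose perfectoid pure locus is neither open nor constructible in the special
  fiber.
  There are complete local examples as well.
  This gives a negative answer to a question of Bhatt, Ma, Patakfalvi, Schwede,
  Tucker, Waldron, and Witaszek, and contrasts with the openness of the
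  $F$-pure locus in characteristic $p$.
  The proof rests on a Fedder-type criterion for a class of nonnormal rings
  obtained by pinching a Kummer cover of degree $p$.
  The criterion involves all powers of Frobenius, and we use the $p$-power
  torsion of an ordinary elliptic curve to show that finitely many do not
  suffice.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Several classes of singularities are defined by asking that certain ring maps be
pure.
A Noetherian ring is a \textsl{splinter} if all of its module-finite extensions
are pure, and a ring of characteristic \(p\) is \textsl{\(F\)-pure} if its
Frobenius map is pure.
Murayama \cite{Mur} showed that for splinters, purity extends from finite covers
to all locally equidimensional morphisms.
His argument has to work around a permanence property of splinters that was
available in characteristic \(p\) \cite{Lyu25} but not in mixed characteristic
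\cite{DT23a}.

Openness of loci is another property of this kind.
In characteristic \(p\), the theory starts from the fact that the \(F\)-pure
locus of an \(F\)-finite ring is open, since it is the locus where one finite
map splits.
Datta and Tucker \cite{DT23b} combined this fact with the finiteness of the set
of centers of \(F\)-purity to prove that the splinter locus is open.\medskip

The analogue of \(F\)-purity in mixed characteristic was introduced by Bhatt,
Ma, Patakfalvi, Schwede, Tucker, Waldron, and Witaszek \cite{BMP}.
A Noetherian local ring of residue characteristic \(p\) is \textsl{perfectoid
pure} if it has a pure map to a perfectoid ring.
Much of the theory of \(F\)-purity carries over.
Perfectoid pure rings are weakly normal \cite{BMP}, there is a finiteness theorem
for their centers \cite{Fay}, and perfectoid purity ascends along flat local
maps with regular closed fiber \cite[Theorem C]{CFM}.
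In \cite[\S4]{BMP}, the authors ask whether the \textsl{perfectoid pure locus}
\[
  \bigl\{\fp \in \Spec(R) : p \in \fp \text{ and } R_\fp
  \text{ is perfectoid pure}\bigr\}
\]
is open in \(\Spec(R/pR)\).

\subsection{Main results}
We show that the answer is no, already for domains of finite type over
\(\ZZ_p\).
Let \(\ZZ_{p^2}\) be the unramified quadratic extension of \(\ZZ_p\).
\begin{alphthm}\label{thm:main}
  For every prime \(p\), there exist a domain \(R\) of finite type over
  \(\ZZ_p\), whose normalization is a polynomial ring over \(\ZZ_{p^2}\), and
  prime ideals
  \[
    p \in \fP \subseteq \fQ_n \subseteq \fM \qquad (n \ge 1)
  \]
  with \(\bigcap_n \fQ_n = \fP\), such that \(R_\fP\) is perfectoid pure and no
  \(R_{\fQ_n}\) is perfectoid pure.
  In particular, the perfectoid pure loci of \(R\) and \(R_\fM\) are neither
  open nor constructible in the special fiber.
\end{alphthm}
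The locus where a module-finite map is pure is open.
Hence no single finite cover of \(R\) detects perfectoid purity, as Frobenius
does in characteristic \(p\).
Completing does not help.
\begin{alphcor}\label{cor:complete}
  For every prime \(p\), there exists a \(p\)-torsion free complete Noetherian
  local ring with residue field \(\FF_p\) whose perfectoid pure locus is neither
  open nor constructible in the special fiber.
\end{alphcor}
We deduce these results from the following criterion.
\begin{alphthm}\label{thm:fedder}
  Let \(A\) be a polynomial ring in finitely many variables over \(\FF_p\), let
  \(s \in A\) be nonzero, and let \(\fb \subseteq A\) be a nonzero ideal.
  There exist a domain \(R\) of finite type over \(\ZZ_p\), whose normalization
  is a polynomial ring over \(\ZZ_{p^2}\), and a surjection
  \(\pi\colon R \to A\) with the following property.
  For every prime ideal \(\fp \subseteq A\), the ring \(R_{\pi^{-1}(\fp)}\) is
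  perfectoid pure if and only if
  \begin{equation}\label{eq:criterion}
    \bigl(s^{(p-1)q-1}\bigr) \cap \fb^{[q]} \not\subseteq \fp^{[pq]}
    \qquad \text{for every } q = p^e,\ e \ge 0.
  \end{equation}
\end{alphthm}
For each \(q\), the condition in \eqref{eq:criterion} is open in \(\fp\).
In Fedder's criterion for \(F\)-purity \cite{Fed83}, the condition for the first
power of Frobenius implies all the others, because splittings of Frobenius can
be composed.
We will see that no finite set of the conditions \eqref{eq:criterion} implies
the rest.\medskip

Our rings are not normal.
The results above therefore do not address the \(\QQ\)-Gorenstein setting, which
is mentioned separately in \cite{BMP}, or splinters.
Nor do they address the other three loci considered in \cite{BMP}.
\begin{question}
  Let \(R\) be a normal domain of finite type over \(\ZZ_p\).
  Is its perfectoid pure locus open in \(\Spec(R/pR)\)?
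  Is its splinter locus open?
\end{question}

\subsection{An example}
The term \(-1\) in the exponent in \eqref{eq:criterion} is essential.
Without it, flatness of Frobenius would make every condition equivalent to
\((s^{p-1}) \cap \fb \not\subseteq \fp^{[p]}\).
\begin{example}
  Let \(p = 2\), \(A = \FF_2[t]\), \(s = t^2\), \(\fb = A\), and \(\fp = (t)\).
  Then \eqref{eq:criterion} holds because \(t^{2q-2} \notin (t^{2q})\), although
  \(s^{p-1} \in \fp^{[p]}\).
  In general, when \(\fb = A\) and \(s \in \fp\), condition
  \eqref{eq:criterion} says that the \(F\)-pure threshold of \(s\) at \(\fp\) is
  at least \(1 - \frac1p\).
  The rounding is the one in the definition of \(F\)-pure pairs of Hara and
  Watanabe \cite{HW02}.
\end{example}

\subsection{Description of proof}
We glue two rings along \(\Spec(A)\).
A splitting of a map from the glued ring to a perfectoid ring induces a
splitting of \(A \to A_\perf\), and each of the two rings constrains the latter.
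The first ring is a hypersurface of characteristic \(p\), which accounts for
\(\fb^{[q]}\).
The second is, up to adjoining variables,
\[
  \ZZ_p[r^p,\,y,\,yr,\ldots,yr^{p-1}] \subseteq \ZZ_p[r,y].
\]
For \(p = 2\), this is the Whitney umbrella over \(\ZZ_2\).
It forces the splitting to extend over the Kummer cover \(r^p = s\), and this
accounts for \(s^{(p-1)q-1}\).
Mixed characteristic is used here: the cover has degree \(p\) and is still
generically \'etale.
One further pinching turns the glued ring into a domain.

For Theorem \ref{thm:main}, we choose \(s\) and \(\fb\) so that
\eqref{eq:criterion} becomes the nonvanishing of all iterates of the Cartier
operator on an ordinary elliptic curve, twisted by a moving point \(a\).
The nonvanishing holds when \(a\) has infinite order and fails when \(a\) has
large \(p\)-power order.\medskip

Several ingredients have precedents.
The relation between ramification and extending \(p^{-e}\)-linear maps is due to
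Schwede and Tucker \cite{ST14}, and Miller and Schwede \cite{MS12} applied it to
nonnormal rings.
Our use of compatible ideals follows Fayolle \cite{Fay}.
The action of Frobenius on the cohomology of degree zero line bundles was
studied by Raynaud \cite{Ray82}, and Brenner \cite{Bre06} used elliptic curves
to show that Frobenius test exponents can be unbounded.

\subsection*{Conventions}
We fix a prime \(p\).
For a power \(Q\) of \(p\), the ideal \(\fa^{[Q]}\) is generated by the \(Q\)-th
powers of the elements of \(\fa\).
We write \(\ZZ_{p^2} = \ZZ_p \oplus \ZZ_p\theta\), and
\(C[\theta] = C \otimes_{\ZZ_p} \ZZ_{p^2}\) for a \(\ZZ_p\)-algebra \(C\).
A hat denotes the completion of a Noetherian ring at a prime ideal that is
specified in context.

\section{Preliminaries}
\subsection{Frobenius traces}
Let \(P = k[t_1,\ldots,t_n]\), where \(k\) is a perfect field of characteristic
\(p\).
The \(P\)-module \(P^{1/Q}\) is free on the monomials \(t^{\alpha/Q}\) with
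\(0 \le \alpha_i < Q\).
Let \(\Phi_Q\colon P^{1/Q} \to P\) be the coordinate function of
\((t_1\cdots t_n)^{(Q-1)/Q}\), and set
\(\Phi_Q^g = \Phi_Q(g^{1/Q}\cdot{-})\).
Since Frobenius is flat on \(P\), Frobenius powers of primary ideals are primary.
\begin{lemma}[{\cite[Lemma 1.6]{Fed83}}]\label{lem:fedder}
  With notation as above, the following hold.
  \begin{enumerate}[label=\((\roman*)\)]
    \item Every \(P\)-linear map \(P^{1/Q} \to P\) is \(\Phi_Q^g\) for a unique
      \(g \in P\).
      Its image lies in an ideal \(\fa\) if and only if \(g \in \fa^{[Q]}\).
      The same holds for \(P\)-linear maps \(P^{1/Q} \to \wh P\), with
      \(g \in \wh P\), where \(\wh P\) is the completion at any prime ideal.
    \item Let \(T = P/(H)\), where \(H\) is squarefree.
      The \(T\)-linear maps \(T^{1/Q} \to T\) are exactly those induced by
      \(\Phi_Q^{H^{Q-1}\gamma}\) for \(\gamma \in P\).
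  \end{enumerate}
\end{lemma}

\subsection{Perfectoid rings}
Perfectoid rings are understood as in \cite[Definition 3.5]{BMS18}.
They are \(p\)-complete and reduced \cite[\S2.1.3]{CS24}.
We call a \(\ZZ_p\)-algebra \textsl{preperfectoid} if it is reduced and its
\(p\)-adic completion is perfectoid.
Examples are perfect \(\FF_p\)-algebras, \(\ZZ_p[p^{1/p^\infty}]\), and
\(\ZZ_p[\mu_{p^\infty}]\).
\begin{lemma}\label{lem:preperf}
  Let \(C\) be a preperfectoid ring.
  \begin{enumerate}[label=\((\roman*)\)]
    \item The localizations of \(C\), the ring \(C[\theta]\), and the rings
      \(C[X_i^{1/p^\infty} : i \in I]\) are preperfectoid.
    \item Let \(C_1 \to C_3 \leftarrow C_2\) be maps of preperfectoid
      \(C\)-algebras, with \(C_1 \to C_3\) surjective.
      Then \(C_1 \times_{C_3} C_2\) is preperfectoid.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For \((i)\), see \cite[Corollary 2.1.6 and Proposition 2.1.11]{CS24}.
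  We recall the proof of \((ii)\); compare \cite[Proposition 2.1.4]{CS24}.
  The fiber product is reduced.
  Since \(C_3\) is reduced, its \(p\)-power torsion is killed by \(p\).
  The sequence
  \[
    0 \longrightarrow C_1 \times_{C_3} C_2 \longrightarrow C_1 \times C_2
    \longrightarrow C_3 \longrightarrow 0
  \]
  therefore remains exact after \(p\)-adic completion, and we may assume that
  \(C\) and the \(C_i\) are perfectoid.
  Write \(C = W(C^\flat)/(\xi)\), and let \(\xi_0\) be the image of \(\xi\) in
  \(C^\flat\).
  By \cite[Theorem 3.10]{BS22}, the perfectoid \(C\)-algebras are the rings
  \(W(D)/(\xi)\) with \(D\) a perfect \(\xi_0\)-complete \(C^\flat\)-algebra,
  and \(\xi\) is a nonzerodivisor on \(W(D)\).
  The map \(C_1^\flat \to C_3^\flat\) is surjective because it is so modulo
  \(\xi_0\).
  It follows that
  \(W(C_1^\flat \times_{C_3^\flat} C_2^\flat)/(\xi) = C_1 \times_{C_3} C_2\).
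\end{proof}
A ring is \textsl{absolutely integrally closed} if every nonconstant monic
polynomial over it has a root.
In such a ring, every element has a compatible system of \(p\)-power roots.
\begin{lemma}\label{lem:radicals}
  Let \(B\) be an absolutely integrally closed perfectoid ring, and let
  \(\fa_1,\ldots,\fa_m \subseteq B\) be ideals.
  Then each \(B/\sqrt{\fa_i}\) is preperfectoid, and for every \(n\) we have
  \[
    \sqrt{\fa_1 + \cdots + \fa_m} \subseteq
    \sqrt{\fa_1} + \cdots + \sqrt{\fa_m} + p^nB.
  \]
\end{lemma}
\begin{proof}
  A sum \(K\) of radical ideals of \(B\) is generated by compatible systems of
  \(p\)-power roots.
  The \(p\)-adic completion of \(B/K\) is therefore perfectoid
  \cite[Proposition 2.1.11]{CS24}, and in particular reduced.
  Both statements follow.
\end{proof}

\subsection{Perfectoid purity}
The next two lemmas are versions of facts in \cite{BMP} and \cite{Fay}.
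\begin{lemma}\label{lem:purity}
  Let \((R,\fm)\) be a Noetherian local \(\ZZ_p\)-algebra with \(p \in \fm\).
  \begin{enumerate}[label=\((\roman*)\)]
    \item A ring map \(R \to C\) is pure if and only if there is an
      \(R\)-linear map \(\Psi\colon C \to \wh R\) with \(\Psi(1) = 1\).
    \item If \(R\) has a pure map to a preperfectoid ring, then it has a pure
      map to an absolutely integrally closed perfectoid ring.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let \(M\) be the injective hull of \(R/\fm\).
  If \(R \to C\) is pure, then \(M \to M \otimes_R C\) is injective.
  If the latter holds, then its Matlis dual \(\Hom_R(C,\wh R) \to \wh R\) is
  surjective, and \(\Psi\) exists.
  If \(\Psi\) exists, then \(R \to C\) is pure because \(R \to \wh R\) is.
  Thus all three conditions are equivalent, which proves \((i)\).

  The module \(M\) is a union of submodules killed by powers of \(p\).
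  Hence injectivity of \(M \to M \otimes_R C\) is preserved when we complete
  \(C\) \(p\)-adically or pass to a \(p\)-completely faithfully flat extension.
  By Andr\'e's lemma \cite[Theorem 7.14]{BS22}, every perfectoid ring has such
  an extension that is perfectoid and absolutely integrally closed.
  This proves \((ii)\).
\end{proof}
\begin{lemma}\label{lem:compatible}
  Let \(R \to R'\) be a flat map of Noetherian rings with \(p\) in the Jacobson
  radical of \(R'\).
  Let \(B\) be an absolutely integrally closed perfectoid \(R\)-algebra, and let
  \(\Psi\colon B \to R'\) be \(R\)-linear.
  Call an ideal \(\fa \subseteq R\) \textsl{compatible} if
  \(\Psi(\sqrt{\fa B}) \subseteq \fa R'\).
  Then the annihilator of any ideal of \(R\) is compatible, and a sum of two
  compatible ideals is compatible.
\end{lemma}
\begin{proof}
  Let \(\fa = \Ann_R(\fc)\).
  Since \(B\) is reduced, \(\fc\) kills \(\sqrt{\fa B}\).
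  Thus \(\Psi(\sqrt{\fa B}) \subseteq \Ann_{R'}(\fc R') = \fa R'\).
  If \(\fa_1\) and \(\fa_2\) are compatible, then Lemma \ref{lem:radicals} gives
  \[
    \Psi\bigl(\sqrt{(\fa_1+\fa_2)B}\bigr) \subseteq
    \bigcap_n \bigl((\fa_1+\fa_2)R' + p^nR'\bigr) = (\fa_1+\fa_2)R'.\qedhere
  \]
\end{proof}

\section{Imposing conditions on splittings}\label{sect:conditions}
Fix \(A = \FF_p[t_1,\ldots,t_n]\), \(s\), and \(\fb = (f_1,\ldots,f_m)\) as in
Theorem \ref{thm:fedder}.
For a power \(q\) of \(p\), we use the following notation in the rest of the
paper:
\[
  Q = pq, \qquad N = Q - q - 1, \qquad \fa_q = (s^N) \cap \fb^{[q]}.
\]

\subsection{A hypersurface}
Introduce variables \(u_1,\ldots,u_m\) and \(w_1,\ldots,w_{p-1}\), and set
\[
  H_0 = w_1\cdots w_{p-1}(w_1+\cdots+w_{p-1}), \qquad
  H = H_0 + \sum_{i=1}^m u_if_i, \qquad T = A[u,w]/(H).
\]
A repeated factor of \(H\) would divide each \(f_i = \partial H/\partial u_i\).
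It would thus lie in \(A\) and divide \(H_0\), which is impossible.
So \(T\) is reduced.
Moreover, \(w_1\) is a nonzerodivisor on \(T\), since it does not divide \(H\).
Killing \(\fn = (u,w)\) gives a retraction \(T \to A\) of the map \(A \to T\).
\begin{proposition}\label{prop:hypersurface}
  The ring \(T\) has the following properties.
  \begin{enumerate}[label=\((\roman*)\)]
    \item For every \(g \in \fb^{[q]}\), the map
      \(\Phi_Q^g\colon A^{1/Q} \to A\) lifts along \(T \to A\) to a
      \(T\)-linear map \(T^{1/Q} \to T\).
    \item Let \(\wh A\) and \(\wh T\) be the completions at a prime ideal of
      \(A\) and at its preimage in \(T\).
      For every \(T\)-linear map \(T^{1/Q} \to \wh T\), the composition
      \(A^{1/Q} \to T^{1/Q} \to \wh T \to \wh A\) equals \(\Phi_Q^g\) for some
      \(g \in \fb^{[q]}\wh A\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let \(\mu = (u_1\cdots u_m\,w_1\cdots w_{p-1})^{Q-1}\).
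  Note that \(H_0^{p-1} \in (w)^{[p]}\), so that \(H_0^{Q-q} \in (w)^{[Q]}\).

  For \((i)\), write
  \((\sum_j w_j)^N = (\sum_j w_j^q)^{p-2}(\sum_j w_j)^{q-1}\).
  The monomial \(w_1^q\cdots w_{p-2}^q\,w_{p-1}^{q-1}\) occurs here with
  coefficient \((p-2)!\).
  Since \(w_{p-1}H_0^N\) is homogeneous of degree \((p-1)(Q-1)\), we obtain
  \[
    w_{p-1}H_0^N \equiv (p-2)!\,(w_1\cdots w_{p-1})^{Q-1} \pmod{(w)^{[Q]}}.
  \]
  Set \(\gamma_i = w_{p-1}u_i^N\prod_{j \ne i}u_j^{Q-1}\).
  Modulo \(\fn^{[Q]}\), we have
  \[
    H^{Q-1}\gamma_i \equiv \sum_l \binom{Q-1}{l}(u_if_i)^lH_0^{Q-1-l}\gamma_i
    \equiv \binom{Q-1}{q}(p-2)!\,f_i^q\mu,
  \]
  because the terms with \(l > q\) are divisible by \(u_i^Q\), and those with
  \(l < q\) are divisible by \(H_0^{Q-q}\).
  The constant \(\binom{Q-1}{q}(p-2)!\) is nonzero in \(\FF_p\).
  Hence some \(A\)-linear combination \(\gamma\) of the \(\gamma_i\) satisfies
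  \(H^{Q-1}\gamma \equiv g\mu \pmod{\fn^{[Q]}}\).
  The map \(T^{1/Q} \to T\) induced by \(\Phi_Q^{H^{Q-1}\gamma}\) lifts
  \(\Phi_Q^g\).

  For \((ii)\), every \(T\)-linear map \(T^{1/Q} \to \wh T\) is a
  \(\wh T\)-linear combination of maps \(T^{1/Q} \to T\).
  By Lemma \ref{lem:fedder}, it is enough to consider the map induced by
  \(\Phi_Q^{H^{Q-1}\gamma}\).
  Then \(g\) is the coefficient of \(\mu\) in \(H^{Q-1}\gamma\).
  This coefficient lies in \(\fb^{[q]}\), because \(H^{Q-1}\) is a multiple of
  \((H^{p-1})^q \in \fb^{[q]}A[u,w] + (w)^{[Q]}\).
\end{proof}

\subsection{Pinching a Kummer cover}
Let \(\Lambda = \ZZ_p[\sigma,t_1,\ldots,t_n]\), mapping onto \(A\) by
\(\sigma \mapsto s\) and \(t_i \mapsto t_i\).
Set
\[
  \Lambda' = \Lambda[r]/(r^p-\sigma) = \ZZ_p[r,t_1,\ldots,t_n], \qquad
  G = \Lambda + y\Lambda'[y] \subseteq \Lambda'[y].
\]
The domain \(G\) is generated over \(\Lambda\) by \(y,yr,\ldots,yr^{p-1}\), and
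there are surjections \(G \to \Lambda \to A\).

We construct a tower over \(G\).
Let \(V = \ZZ_p[\mu_{p^\infty}]\), let \(\fm_V\) be its maximal ideal, and let
\(\zeta \in V\) be a primitive \(p\)-th root of unity.
Define
\begin{align*}
  \Lambda_Q &= V[\sigma^{1/Q},t_1^{1/Q},\ldots,t_n^{1/Q}], \qquad
  I_Q = \fm_V\sigma^{1/Q}\Lambda_Q,\\
  \Lambda'_Q &= \bigl\{(\beta_0,\ldots,\beta_{p-1}) \in \Lambda_Q^{\oplus p} :
  \beta_i - \beta_j \in I_Q \text{ for all } i,j\bigr\},\\
  G_Q &= \Lambda_Q + y^{1/Q}\Lambda'_Q[y^{1/Q}],
\end{align*}
where \(\Lambda_Q\) is embedded diagonally in \(\Lambda'_Q\).
The assignment \(r \mapsto (\zeta^i\sigma^{1/p})_i\) makes \(\Lambda'_Q\) into a
\(\Lambda'\)-algebra, and hence \(G_Q\) into a \(G\)-algebra.
There are surjections \(G_Q \to \Lambda_Q \to A^{1/Q}\), where the second kills
\(\fm_V\) and sends \(\sigma^{1/Q}\) to \(s^{1/Q}\).
A subscript \(\infty\) denotes the union over all \(Q\).
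\begin{proposition}\label{prop:kummer}
  The ring \(G_\infty\) is preperfectoid.
  For every \(g \in (s^N)\), the map \(\Phi_Q^g\colon A^{1/Q} \to A\) lifts to a
  \(G\)-linear map \(G_Q \to G\).
\end{proposition}
\begin{proof}
  We apply Lemma \ref{lem:preperf} repeatedly to \(V\)-algebras.
  Since \(I_\infty = \fm_V\Lambda_\infty \cap (\sigma^{1/p^\infty})\), the ring
  \[
    \Lambda_\infty/I_\infty = V[t^{1/p^\infty}]
    \times_{\FF_p[t^{1/p^\infty}]} \FF_p[\sigma^{1/p^\infty},t^{1/p^\infty}]
  \]
  is preperfectoid.
  So is \(\Lambda'_\infty\), the fiber product of \(p\) copies of
  \(\Lambda_\infty\) over \(\Lambda_\infty/I_\infty\), and hence so is
  \(G_\infty = \Lambda'_\infty[y^{1/p^\infty}] \times_{\Lambda'_\infty}
  \Lambda_\infty\).

  Write \(g = s^Ng'\).
  Since \(\ZZ_p[\sigma^{1/Q},t^{1/Q}]\) is free over \(\Lambda\), the map
  \(\Phi_Q^{g'}\) lifts to a \(\Lambda\)-linear map
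  \(\ZZ_p[\sigma^{1/Q},t^{1/Q}] \to \Lambda\).
  Since \(V\) is free over \(\ZZ_p\), the residue map \(V \to \FF_p\) lifts to a
  \(\ZZ_p\)-linear map \(V \to \ZZ_p\).
  The tensor product of these maps is a lift
  \(\psi_0\colon \Lambda_Q \to \Lambda\) of \(\Phi_Q^{g'}\) with
  \(\psi_0(\fm_V\Lambda_Q) \subseteq p\Lambda\).
  Then \(\psi = \psi_0(\sigma^{N/Q}\cdot{-})\) lifts \(\Phi_Q^g\).
  Since \(N + q + 1 = Q\), we have
  \begin{equation}\label{eq:different}
    \psi(\sigma^{1/p}I_Q) = \psi_0(\sigma\fm_V\Lambda_Q)
    \subseteq p\sigma\Lambda.
  \end{equation}

  We next extend \(\psi\) over the cover.
  After inverting \(p\sigma\), both \(\Lambda' \otimes_\Lambda \Lambda_Q\) and
  \(\Lambda'_Q\) become the product of \(p\) copies of
  \(\Lambda_Q[\frac{1}{p\sigma}]\), with idempotents
  \[
    \varepsilon_i = \frac1p\sum_{j=0}^{p-1} r^j \otimes \zeta^{-ij}\sigma^{-j/p}.
  \]
  Thus \(\id \otimes \psi\) defines a \(\Lambda'\)-linear map
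  \(\psi'\colon \Lambda'_Q \to \Lambda'[\frac{1}{p\sigma}]\) extending \(\psi\).
  For \(\beta \in I_Q\), the inclusion \eqref{eq:different} gives
  \[
    \psi'(\beta\varepsilon_i) = \sum_{j=0}^{p-1} r^j\,
    \frac{\psi(\zeta^{-ij}\sigma^{(p-j)/p}\beta)}{p\sigma} \in \Lambda'.
  \]
  Since \(\Lambda'_Q = \Lambda_Q + \sum_i I_Q\varepsilon_i\), the map \(\psi'\)
  takes values in \(\Lambda'\).
  Finally, the \(\Lambda'[y]\)-linear map
  \[
    \Lambda'_Q[y^{1/Q}] \longrightarrow \Lambda'[y], \qquad
    \sum_\alpha \beta_\alpha y^\alpha \longmapsto
    \sum_{\alpha \in \ZZ} \psi'(\beta_\alpha)\,y^\alpha
  \]
  sends \(G_Q\) into \(G\) and acts by \(\psi\) on constant terms.
  Its restriction to \(G_Q\) is the required lift.
\end{proof}

\subsection{Passing to a domain}
\begin{proposition}\label{prop:domain}
  Let \(S\) be a polynomial ring in finitely many variables over \(\ZZ_p\), let
  \(I \subseteq S\) be a nonzero ideal, and set \(Y = S/I\).
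  Then \(R = S \oplus I\theta \subseteq S[\theta]\) is a domain of finite type
  over \(\ZZ_p\) with normalization \(S[\theta]\), and \(R/\fc = Y\) for
  \(\fc = I \oplus I\theta\).
  If \(\fp \subseteq Y\) is a prime ideal containing \(p\), with preimage
  \(\fP \subseteq R\), then \(R_\fP\) is perfectoid pure if and only if
  \(Y_\fp\) is.
\end{proposition}
\begin{proof}
  The ring \(R\) is finite over \(S\) and has the same fraction field as
  \(S[\theta]\), which gives the first statement.
  Let \(S_\fp\) be the localization of \(S\) at the preimage of \(\fp\).
  Since \(\fc^2 \subseteq IR\), the ring \(R \otimes_S S_\fp\) is local.
  It therefore equals \(R_\fP\), and \(\wh R = \wh S \oplus I\wh S\theta\).

  Suppose that \(Y_\fp\) is perfectoid pure.
  By Lemma \ref{lem:purity}, there are an absolutely integrally closed
  perfectoid \(Y_\fp\)-algebra \(B\) and a \(Y_\fp\)-linear map
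  \(\Psi\colon B \to \wh Y\) with \(\Psi(1) = 1\).
  Let \(C\) be obtained from \(S_\fp\) by adjoining compatible \(p\)-power roots
  of \(p\), of the variables of \(S\), and of one new variable for each element
  of \(B\).
  Then \(C\) is preperfectoid, it is free over \(S_\fp\) with a basis containing
  \(1\), and there is a surjection \(C \to B\) of \(S_\fp\)-algebras.
  Let \(K\) be the kernel.
  By Lemma \ref{lem:preperf}, the \(R_\fP\)-algebra
  \[
    C \oplus K\theta = C[\theta] \times_{B[\theta]} B
  \]
  is preperfectoid.
  Lift \(\Psi\) to an \(S_\fp\)-linear map \(C \to \wh S\) sending \(1\) to
  \(1\).
  This lift sends \(K\) into \(I\wh S\).
  Its extension \(C[\theta] \to \wh S[\theta]\) therefore restricts to an
  \(R_\fP\)-linear map \(C \oplus K\theta \to \wh R\) sending \(1\) to \(1\).
  By Lemma \ref{lem:purity}, the ring \(R_\fP\) is perfectoid pure.

  Conversely, suppose that \(R_\fP\) is perfectoid pure, and choose \(B\) and
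  \(\Psi\colon B \to \wh R\) as in Lemma \ref{lem:purity}.
  The ring \(B[\theta] \cong B \times B\) is again perfectoid and absolutely
  integrally closed.
  We have
  \[
    R \otimes_{\ZZ_p} \ZZ_{p^2} \cong S[\theta] \times_{Y[\theta]} S[\theta],
  \]
  and \(\fc\) extends to the sum of the ideals \(IS[\theta] \times 0\) and
  \(0 \times IS[\theta]\), each of which is the annihilator of the other.
  Applying Lemma \ref{lem:compatible} to \(\Psi \otimes \ZZ_{p^2}\), we find
  that \(\Psi(\sqrt{\fc B}) \subseteq \fc\wh R\).
  Thus \(\Psi\) induces a \(Y_\fp\)-linear map \(B/\sqrt{\fc B} \to \wh Y\)
  sending \(1\) to \(1\).
  By Lemmas \ref{lem:radicals} and \ref{lem:purity}, the ring \(Y_\fp\) is
  perfectoid pure.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:fedder}}{B}}
We keep the notation of \S\ref{sect:conditions} and set
\[
  Y = G \times_A T.
\]
Both \(G\) and \(T\) are quotients of \(Y\), so \(G \times T\) is finite over
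\(Y\).
By the Artin--Tate lemma, \(Y\) is of finite type over \(\ZZ_p\).
Given a prime ideal \(\fp \subseteq A\), we localize and complete \(Y\), \(G\),
\(T\), and \(\Lambda\) at the preimages of \(\fp\).
\begin{theorem}\label{thm:glued}
  The ring \(Y_\fp\) is perfectoid pure if and only if
  \(\fa_q \not\subseteq \fp^{[pq]}\) for every \(q\).
\end{theorem}
\begin{proof}
  Suppose that \(\fa_q \not\subseteq \fp^{[Q]}\) for every \(q\).
  Set \(Y_Q = G_Q \times_{A^{1/Q}} T^{1/Q}\).
  By Lemma \ref{lem:fedder}, there exists \(g \in \fa_q\) with
  \(\Phi_Q^g(1) \notin \fp\).
  Propositions \ref{prop:hypersurface}\((i)\) and \ref{prop:kummer} provide
  lifts \(T^{1/Q} \to T\) and \(G_Q \to G\) of \(\Phi_Q^g\).
  Together they define a \(Y\)-linear map \(Y_Q \to Y\) that sends \(1\) to a
  unit of \(Y_\fp\).
  Thus \(Y_\fp \to (Y_Q)_\fp\) splits for every \(Q\), and the colimit
  \[
    Y_\fp \longrightarrow (G_\infty \times_{A_\perf} T_\perf)_\fp
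  \]
  is pure.
  The target is preperfectoid by Lemma \ref{lem:preperf} and Proposition
  \ref{prop:kummer}.
  Hence \(Y_\fp\) is perfectoid pure by Lemma \ref{lem:purity}.\medskip

  Conversely, suppose that \(Y_\fp\) is perfectoid pure.
  By Lemma \ref{lem:purity}, there are an absolutely integrally closed
  perfectoid \(Y_\fp\)-algebra \(B\) and a \(Y_\fp\)-linear map
  \(\Psi\colon B \to \wh Y\) with \(\Psi(1) = 1\).
  Fix \(q\).
  \begin{step}\label{step:induced}
    The map \(\Psi\) induces a map \(\Phi_Q^g\colon A^{1/Q} \to \wh A\) with
    \(g \in \fb^{[q]}\wh A\) and \(g \notin \fp^{[Q]}\wh A\).
  \end{step}
  Let \(\fri = \ker(Y \to T)\) and \(\fj = \ker(Y \to G)\).
  We have \(\fri\fj = 0\) and \(Y/(\fri+\fj) = A\).
  The elements \(p = (p,0) \in \fri\) and \((0,w_1) \in \fj\) are
  nonzerodivisors on \(G\) and \(T\), respectively.
  Hence \(\fri\) and \(\fj\) are each other's annihilators.
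  By Lemma \ref{lem:compatible}, the map \(\Psi\) induces maps
  \[
    B/\sqrt{\fri B} \longrightarrow \wh T \qquad\text{and}\qquad
    B/\sqrt{(\fri+\fj)B} \longrightarrow \wh A.
  \]
  Their sources are reduced quotients of \(B/pB\), and so are perfect.
  The structure maps from \(T\) and \(A\) to these sources therefore extend
  uniquely to \(T^{1/Q}\) and \(A^{1/Q}\).
  We obtain a \(T\)-linear map \(T^{1/Q} \to \wh T\) and an \(A\)-linear map
  \(\Phi_Q^g\colon A^{1/Q} \to \wh A\), related as in Proposition
  \ref{prop:hypersurface}\((ii)\).
  Thus \(g \in \fb^{[q]}\wh A\).
  Since \(\Phi_Q^g(1) = 1\), we have \(g \notin \fp^{[Q]}\wh A\).\medskip

  Consider the elements \(\tau = (\sigma,s)\), \(y_0 = (y,0)\), and
  \(y_1 = (yr,0)\) of \(Y\).
  They satisfy \(y_1^p = \tau y_0^p\).
  In \(B\), choose compatible \(p\)-power roots of \(\tau\) and a root \(\zeta\)
  of the \(p\)-th cyclotomic polynomial.
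  \begin{step}\label{step:relation}
    For every \(n\), we have \(py_0^2\,\tau^{(q+1)/Q} \in y_1B + p^nB\).
  \end{step}
  Set \(d_i = y_1 - \zeta^iy_0\tau^{1/p}\) and \(D_i = \prod_{j \ne i}d_j\) for
  \(0 \le i < p\).
  The identity \(X^p - Z^p = \prod_i(X-\zeta^iZ)\) and its derivative with
  respect to \(Z\) give
  \[
    d_iD_i = 0 \qquad\text{and}\qquad
    \sum_i\zeta^iD_i = p\,(y_0\tau^{1/p})^{p-1}.
  \]
  The second equation shows that \(c = py_0\tau^{1/Q}\) lies in the radical of
  \(\sum_iD_iB\).
  By Lemma \ref{lem:radicals}, we have \(c \equiv \sum_ic_i \pmod{p^nB}\) with
  \(c_i \in \sqrt{D_iB}\).
  Since \(B\) is reduced, the first equation gives \(c_id_i = 0\), so that
  \(c_iy_0\tau^{1/p} \in y_1B\).
  Summing over \(i\) yields \(cy_0\tau^{1/p} \in y_1B + p^nB\), as claimed.
  \begin{step}\label{step:divisible}
    We have \(g \in s^N\wh A\).
  \end{step}
  Let \(\beta \in B\) and set \(\lambda = \Psi(\tau^{(q+1)/Q}\beta)\).
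  By Step \ref{step:relation} and the Krull intersection theorem,
  \(py_0^2\lambda \in y_1\wh Y\).
  We map this relation to \(G' = \wh G \otimes_G \Lambda'[y]\), which is flat
  over the polynomial ring \(\Lambda'[y] = \ZZ_p[r,t,y]\).
  Since \(py^2\) is a nonzerodivisor on \(G'/rG'\), the image of \(\lambda\)
  lies in \(rG'\).
  Thus \(\lambda\) maps to zero in
  \[
    G'/(r,y)G' = \wh G \otimes_G \Lambda/\sigma\Lambda
    = \wh\Lambda/\sigma\wh\Lambda,
  \]
  and hence in \(\wh A/s\wh A\).
  As \(\beta\) was arbitrary, we have
  \(\Phi_Q^g(s^{(q+1)/Q}A^{1/Q}) \subseteq s\wh A\).
  By Lemma \ref{lem:fedder}, this means that \(gs^{q+1} \in s^Q\wh A\).
  Since \(s\) is a nonzerodivisor on \(\wh A\), the claim follows.
  \begin{step}
    We have \(\fa_q \not\subseteq \fp^{[Q]}\).
  \end{step}
  By Steps \ref{step:induced} and \ref{step:divisible} and flatness,
  \(g \in s^N\wh A \cap \fb^{[q]}\wh A = \fa_q\wh A\), whereas
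  \(g \notin \fp^{[Q]}\wh A\).
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:fedder}]
  Write \(Y = S/I\) with \(S\) a polynomial ring over \(\ZZ_p\).
  Then \(I \ne 0\), since \(Y\) is not a domain.
  Let \(R\) be the ring in Proposition \ref{prop:domain}, and let \(\pi\) be the
  composition \(R \to Y \to A\).
  The result follows from Proposition \ref{prop:domain} and Theorem
  \ref{thm:glued}.
\end{proof}

\section{Frobenius powers and an ordinary elliptic curve}\label{sect:elliptic}
Fix an ordinary elliptic curve \(E\) over \(\FF_p\), for example one with
Frobenius trace \(1\) \cite[Theorem 4.1]{Wat69}.
Let \(f \in \FF_p[x_0,x_1,x_2]\) be a Weierstrass cubic for \(E\), with origin
\(o\).
Thus \(x_0\) cuts out the divisor \(3[o]\), and \(x_1/x_0\) and \(x_2/x_0\) have
poles of orders \(2\) and \(3\) at \(o\).
Introduce variables \(v_1,\ldots,v_{p-2}\), and set
\[
  F = x_0f, \qquad
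  s = v_1\cdots v_{p-2}\,(F + v_1 + \cdots + v_{p-2}), \qquad
  b = x_0^{p-2}x_1^{p-1}x_2^{p-2}.
\]
When \(p = 2\), this means that \(s = F\) and \(b = x_1\).
In all cases, \(s\) and \(b\) are coprime.

Let \(k\) be an algebraically closed field of characteristic \(p\).
For \(a \in E(k)\), let \(J_a \subseteq k[x_0,x_1,x_2]\) be the saturated ideal
of the subscheme \(3[a] \subseteq E_k \subseteq \PP^2_k\).
In \(k[x,v]\), set
\[
  \fm = (x,v), \qquad \fb_a = s^{p-2}b\cdot(J_a,v), \qquad
  \fa_q(a) = (s^N) \cap \fb_a^{[q]}.
\]
\begin{proposition}\label{prop:elliptic}
  Let \(a \in E(k)\) be a point with \(3a \ne o\).
  \begin{enumerate}[label=\((\roman*)\)]
    \item If \(a\) has infinite order, then
      \(\fa_q(a) \not\subseteq \fm^{[pq]}\) for every \(q\).
    \item If the order \(q_0\) of \(a\) is a power of \(p\), then
      \(\fa_q(a) \subseteq \fm^{[pq]}\) for every \(q \ge 3q_0\).
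  \end{enumerate}
\end{proposition}
\begin{proof}
  \setcounter{step}{0}
  Fix \(q = p^e\).
  For a form \(h \in k[x]\) of degree \(q+1\), let
  \(c_h = \Phi_q((F^{q-1}h)^{1/q})\), computed in \(k[x]\).
  This is a quadratic form.
  \begin{step}\label{step:conic}
    We have \(\fa_q(a) \not\subseteq \fm^{[Q]}\) if and only if there is a form
    \(h\) of degree \(q+1\) such that \(F^{q-1}h \in J_a^{[q]}\) and
    \(x_0x_2\) occurs in \(c_h\).
  \end{step}
  Since \(s\) and \(b\) are coprime, \(\fa_q(a)\) consists of the elements
  \[
    g = (s^{p-2}b)^q\,s^{q-1}h' \qquad\text{with}\qquad
    s^{q-1}h' \in (J_a,v)^{[q]}.
  \]
  Set \(h = h'\rvert_{v=0}\).
  Then
  \begin{equation}\label{eq:modv}
    s^{q-1}h' \equiv (v_1\cdots v_{p-2})^{q-1}F^{q-1}h \pmod{(v)^{[q]}},
  \end{equation}
  so the condition on \(h'\) is equivalent to \(F^{q-1}h \in J_a^{[q]}\).

  Give each \(x_i\) degree \(1\) and each \(v_i\) degree \(4\).
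  The product \(\nu\) of all the variables has degree \(\delta = 4p-5\), and
  \[
    \deg(s) = \delta+1, \qquad \deg(s^{p-2}b) = \delta(p-1)-2.
  \]
  The homogeneous ideal \(\fa_q(a)\) is not contained in \(\fm^{[Q]}\) if and
  only if \(\nu^{Q-1}\) occurs in some homogeneous \(g \in \fa_q(a)\) of degree
  \(\delta(Q-1)\).
  This degree corresponds to \(\deg(h') = q+1\).
  For such \(h'\), the element \(\Phi_q((s^{q-1}h')^{1/q}) \in k[x,v]\) has
  degree \(2\).
  It therefore does not involve the \(v_i\), and it equals \(c_h\) by
  \eqref{eq:modv}.
  Consequently,
  \[
    \Phi_Q(g^{1/Q}) = \Phi_p\bigl((s^{p-2}b\,c_h)^{1/p}\bigr).
  \]
  Thus \(\nu^{Q-1}\) occurs in \(g\) if and only if \(\nu^{p-1}\) occurs in
  \(s^{p-2}b\,c_h\).
  The coefficient of \(\nu^{p-1}\) there is \((p-2)!\) times the coefficient of
  \(x_0x_2\) in \(c_h\), which proves the claim.\medskip

  Let \(\eta\) be a nonzero regular differential on \(E_k\), and let \(\cC\) be
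  the Cartier operator.
  In terms of a local parameter \(t\) at any point,
  \begin{equation}\label{eq:cartier}
    \cC^e\Bigl(\sum_n\alpha_nt^n\,\frac{dt}{t}\Bigr)
    = \sum_n\alpha_{nq}^{1/q}\,t^n\,\frac{dt}{t}.
  \end{equation}
  We write \(L(D)\) for the space of rational functions \(\varphi\) with
  \(\operatorname{div}(\varphi) + D \ge 0\), together with \(0\).
  \begin{step}\label{step:cartier}
    As \(h\) runs over the forms of degree \(q+1\) with
    \(F^{q-1}h \in J_a^{[q]}\), the function \(\varphi = h/x_0^{q+1}\) on
    \(E_k\) runs over \(L((3q+3)[o]-3q[a])\).
    The function \(\xi = c_h/x_0^2\) equals \(\cC^e(\varphi\eta)/\eta\) up to a
    nonzero constant.
    In particular, \(\xi\) vanishes to order at least \(3\) at \(a\).
  \end{step}
  The ideals \(J_a\) and \(J_a^{[q]}\) are primary to the homogeneous prime
  ideal of \(a\).
  In the local ring at this prime, \(x_0\) is a unit, and there is a regular
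  system of parameters \(f,t\) such that \(J_a\) becomes \((f,t^3)\).
  Now \(f^{q-1}h \in (f^q,t^{3q})\) if and only if \(h \in (f,t^{3q})\).
  Since plane curves are projectively normal, the first claim follows.

  By Lemma \ref{lem:fedder}, the map \(\Phi_q^{f^{q-1}}\) induces a nonzero map
  \((k[x]/(f))^{1/q} \to k[x]/(f)\), which preserves degrees.
  It therefore defines a nonzero element of
  \[
    \Hom(\cO_{E_k}^{1/q},\cO_{E_k}) \cong H^0(E_k,\omega^{1-q}) \cong k.
  \]
  This space is spanned by \(\varphi^{1/q} \mapsto \cC^e(\varphi\eta)/\eta\).
  The second claim follows because \(F^{q-1}h = f^{q-1}\cdot x_0^{q-1}h\) and
  \(x_0^{q-1}h = x_0^{2q}\varphi\).
  The last claim follows from \eqref{eq:cartier}.
  \begin{step}
    Proof of \((i)\).
  \end{step}
  By Riemann--Roch, there is a nonzero
  \(\varphi \in L((3q+1)[o]-3q[a])\).
  Since \(3qa \ne o\), its pole at \(o\) has order exactly \(3q+1\).
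  By \eqref{eq:cartier}, the corresponding function \(\xi\) has a pole of order
  exactly \(4\) at \(o\).
  Since quadratic forms are determined by their restrictions to \(E_k\), we have
  \[
    c_h = \alpha_0x_0^2 + \alpha_1x_0x_1 + \alpha_2x_0x_2 + \alpha_3x_1^2
  \]
  for some \(\alpha_i \in k\).
  If \(\alpha_2 = 0\), then \(\xi\) is a polynomial in \(x_1/x_0\), and so is
  invariant under negation on \(E_k\).
  It then vanishes to order at least \(3\) at both \(a\) and \(-a\).
  These points are distinct, while \(\xi\) has only four zeros.
  Thus \(\alpha_2 \ne 0\), and \((i)\) follows from Step \ref{step:conic}.
  \begin{step}
    Proof of \((ii)\).
  \end{step}
  Let \(\rho\) be a rational function with divisor \(3q_0([a]-[o])\).
  For any \(\varphi\) as in Step \ref{step:cartier}, we can write
  \(\varphi\eta = \rho^{q/q_0}\eta'\), where \(\eta'\) is regular away from
  \(o\) and has a pole of order at most \(3\) at \(o\).
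  By the residue theorem, \(\eta'\) has residue zero.
  Let \(t\) be a local parameter at \(o\).
  Since \(q/q_0\) is a power of \(p\) that is at least \(3\), we have expansions
  \[
    \rho^{q/q_0} = t^{-3q}\bigl(\gamma + O(t^3)\bigr), \qquad
    \eta' = \bigl(\alpha t^{-2} + \beta t^{-1} + O(t)\bigr)\frac{dt}{t}.
  \]
  Therefore
  \[
    \varphi\eta = \bigl(\alpha\gamma\,t^{-3q-2} + \beta\gamma\,t^{-3q-1}
    + O(t^{-3q+1})\bigr)\frac{dt}{t}.
  \]
  Since \(q \ge 3\), neither \(3q+2\) nor \(3q+1\) is divisible by \(q\).
  By \eqref{eq:cartier}, the function \(\xi\) has a pole of order at most \(3\)
  at \(o\).
  Thus \(\xi \in L(3[o]-3[a])\), which is zero because \(3a \ne o\).
  So \(c_h = 0\) for every admissible \(h\), and \((ii)\) follows from Step
  \ref{step:conic}.
\end{proof}

\section{Proofs of Theorem \texorpdfstring{\ref{thm:main}}{A} and Corollary
\texorpdfstring{\ref{cor:complete}}{C}}
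We now let the point \(a\) move over the affine cone of \(E\).
Its coordinates will enter only through their \(p\)-th powers, which allows us
to test \eqref{eq:criterion} on fibers.
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Keep \(f\), \(s\), and \(b\) from \S\ref{sect:elliptic}, and let
  \(A = \FF_p[z_0,z_1,z_2,x,v]\).
  Let \(\Delta\) be the diagonal of
  \(E \times E \subseteq \PP^2_z \times \PP^2_x\).
  Choose bihomogeneous generators \(j_1,\ldots,j_l \in \FF_p[z,x]\) for the
  ideal generated by all bihomogeneous forms that vanish on the subscheme
  \(3\Delta \subseteq E \times E\).

  Let \(k\) be algebraically closed, and let \(\alpha \in k^3\) be a nonzero
  vector representing a point \(a \in E(k)\).
  Then
  \begin{equation}\label{eq:specialize}
    \bigl(j_1(\alpha,x),\ldots,j_l(\alpha,x)\bigr) \subseteq J_a.
  \end{equation}
  Equality holds if \(a\) lies over the generic point of \(E\).
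  Indeed, \(J_a\) is then generated by forms with coefficients in \(\FF_p(E)\).
  After clearing denominators, such a form vanishes on all of \(3\Delta\),
  because \(3\Delta\) is flat over \(E\).

  Let \(\pi\colon R \to A\) be given by Theorem \ref{thm:fedder} for the element
  \(s\) and the ideal
  \[
    \fb = \bigl(f(z)^p\bigr) +
    s^{p-2}b\cdot\bigl(j_1(z^p,x),\ldots,j_l(z^p,x),v\bigr),
  \]
  where \(z^p = (z_0^p,z_1^p,z_2^p)\).
  Let \(\fq \subseteq \FF_p[z]\) be the homogeneous prime ideal of a point of
  the scheme \(E\), and set \(\fp = (\fq,x,v) \subseteq A\).
  We determine whether \(\fa_q = (s^N) \cap \fb^{[q]}\) lies in
  \(\fp^{[Q]}\).\medskip

  Let \(\kappa\) be the residue field of \(\FF_p[z]_\fq\), let \(k\) be its
  algebraic closure, and let \(\bar z \in \kappa^3\) be the image of \(z\).
  Set
  \[
    D = \FF_p[z]_\fq/\fq^{[Q]}\FF_p[z]_\fq,
    \qquad\text{so that}\qquad
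    A_\fp/\fp^{[Q]}A_\fp = D[x,v]/(x,v)^{[Q]}.
  \]
  The \(Q\)-th power map induces a ring map \(\kappa \to D\) sending
  \(\bar z_i\) to \(z_i^Q\).
  It is faithfully flat, since \(\kappa\) is a field.
  We have \(j_i(z^p,x)^q = j_i(z^Q,x^q)\), and \(f(z)^Q = 0\) in \(D\).
  Hence \(\fb^{[q]}D[x,v]\) is the extension of the ideal
  \[
    \fb' = (s^{p-2}b)^q\cdot
    \bigl(j_1(\bar z,x^q),\ldots,j_l(\bar z,x^q),v_1^q,\ldots,v_{p-2}^q\bigr)
    \subseteq \kappa[x,v].
  \]
  Set \(\fa' = (s^N) \cap \fb'\).
  By flatness,
  \begin{equation}\label{eq:fiber}
    \fa_qD[x,v] \subseteq s^ND[x,v] \cap \fb^{[q]}D[x,v] = \fa'D[x,v].
  \end{equation}
  Let \(a \in E(k)\) be the point represented by \(\bar z^{1/q}\).
  Frobenius is a group automorphism of \(E(k)\), so the order of \(a\) does not
  depend on \(q\).
  Since \(j_i(\bar z,x^q) = j_i(\bar z^{1/q},x)^q\), the inclusion
  \eqref{eq:specialize} gives
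  \begin{equation}\label{eq:geometric}
    \fa'k[x,v] \subseteq \fa_q(a).
  \end{equation}

  First suppose that \(\fq = (f(z))\).
  Then \(a\) lies over the generic point of \(E\), so it has infinite order, and
  \eqref{eq:geometric} is an equality.
  The inclusion in \eqref{eq:fiber} is also an equality: since
  \(\fq^{[Q]}A \subseteq \fb^{[q]}\), any multiple of \(s^N\) in
  \(\FF_p[z]_\fq[x,v]\) whose image lies in \(\fb^{[q]}D[x,v]\) already lies in
  the extension of \(\fb^{[q]}\).
  By Proposition \ref{prop:elliptic}\((i)\) and faithful flatness,
  \(\fa_q \not\subseteq \fp^{[Q]}\) for every \(q\).
  Thus \(R_\fP\) is perfectoid pure for \(\fP = \pi^{-1}((f(z),x,v))\).

  Since \(E\) is ordinary, it has infinitely many closed points whose geometric
  points have \(p\)-power order greater than \(3\).
  Let \(\fq_1,\fq_2,\ldots\) be their homogeneous prime ideals, and suppose that
  \(\fq = \fq_n\).
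  For \(q\) large, Proposition \ref{prop:elliptic}\((ii)\) and
  \eqref{eq:geometric} give \(\fa' \subseteq (x,v)^{[Q]}\).
  By \eqref{eq:fiber}, and because \(\fp^{[Q]}\) is \(\fp\)-primary, we have
  \(\fa_q \subseteq \fp^{[Q]}\).
  Thus \(R_{\fQ_n}\) is not perfectoid pure for
  \(\fQ_n = \pi^{-1}((\fq_n,x,v))\).\medskip

  All of these prime ideals lie in \(\fM = \pi^{-1}((z,x,v))\).
  The \(\fQ_n/\fP\) are infinitely many distinct primes of height one in the
  Noetherian domain \(R/\fP = \FF_p[z]/(f(z))\), so \(\bigcap_n\fQ_n = \fP\).
  A constructible set containing \(\fP\) contains a nonempty open subset of the
  closure of \(\fP\), and hence contains some \(\fQ_n\).
  The perfectoid pure loci of \(R\) and \(R_\fM\) are therefore not
  constructible, and in particular not open in the special fiber.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:complete}]
  Let \(\wh R\) be the completion of \(R\) at \(\fM\).
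  It is flat over \(\ZZ_p\) and has residue field \(\FF_p\).
  The rings \(R/\fP\) and \(R/\fQ_n\) are standard graded domains, so their
  completions at \(\fM\) are domains.
  Thus \(\fP' = \fP\wh R\) and \(\fQ_n' = \fQ_n\wh R\) are prime, and
  \(\bigcap_n\fQ_n' = \fP'\) as before.
  The map \(R_\fP \to \wh R_{\fP'}\) is flat and local, and its closed fiber is
  a field.
  Perfectoid purity ascends along flat local maps of Noetherian local rings with
  regular closed fiber \cite[Theorem C]{CFM}, so \(\wh R_{\fP'}\) is perfectoid
  pure.
  On the other hand, \(R_{\fQ_n} \to \wh R_{\fQ_n'}\) is faithfully flat, hence
  pure, so \(\wh R_{\fQ_n'}\) is not perfectoid pure.
  We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
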